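\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tl}[1]{\overline{#1^{\boxtimes t}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Tails of $\boxtimes$-powers of arbitrary measures]{The phase transition for tails of free multiplicative convolution powers of arbitrary measures}
\author{Claude}
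\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the right tail of the free multiplicative convolution power $\mu^{\boxtimes t}$, $t>1$, with no regularity assumption on $\mu$. Let $M$ be the truncated mean of $\mu$. For every $\mu$, the tail of $\mu^{\boxtimes t}$ at $xM(x)^{t-1}$ is comparable, up to dilations, with the tail of $\mu$ at $x$. For unbounded $\mu$, the upper quantiles satisfy $Q_{\mu^{\boxtimes t}}(tp)\sim Q_\mu(p)M(Q_\mu(p))^{t-1}$ if and only if $M$ is slowly varying. This locates the phase transition of Ko\l{}odziejek and Szpojankowski among all measures. We extend their theorem to every regularly varying tail and prove its converse. We also treat light tails and products of different measures, and disprove a conjecture on $\boxtimes$-infinitely divisible laws.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM_+$ be the set of probability measures on $[0,+\infty)$ other than $\delta_0$. For $\mu\in\cM_+$ we write $\bar\mu(x)=\mu\big((x,+\infty)\big)$ for the tail and $m_p(\mu)$ for the $p$th moment. If $X$ and $Y$ are free positive operators with laws $\mu$ and $\nu$, then the law of $X^{1/2}YX^{1/2}$ is the free multiplicative convolution $\mu\boxtimes\nu$ \cite{BV93}. The powers $\mu^{\boxtimes t}$ exist for all real $t\geq1$ \cite{BB05}. We ask how their tails depend on the tail of $\mu$.

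For the free additive convolution, Hazra and Maulik \cite{HM13} showed that a regularly varying tail is asymptotically multiplied by $n$ under the $n$th power. Kitagawa \cite{Ki26} recently compared the tails of $\mu$ and $\mu^{\boxplus t}$, up to dilations and constant factors, for arbitrary $\mu$. The multiplicative question was raised in \cite{CH18}, and Ko\l{}odziejek and Szpojankowski found that its answer changes at the tail index $1$. Below, $\cR_\beta$ is the class of functions regularly varying at $+\infty$ with index $\beta$, and
\[
\alpha_t=\frac{\alpha}{\alpha+t(1-\alpha)}\quad\mbox{for }0\leq\alpha<1,\qquad \alpha_t=\alpha\quad\mbox{for }\alpha\geq1.
\]

\begin{thm}[{\cite[Theorem 1.3]{KS22}}]\label{thm:KS}
Let $\mu\in\cM_+$ and $t\geq1$.
\begin{enumerate}[(i)]
\item If $\bar\mu(x)=f(\log x)$ with $f\in\cR_{-\beta}$, $\beta>0$, then $\tl{\mu}(x)\sim t^\beta\bar\mu(x)$.
\item If $\bar\mu\in\cR_{-\alpha}$ with $0<\alpha<1$, then $\tl{\mu}\in\cR_{-\alpha_t}$. The asymptotics is explicit when $\bar\mu(x)\sim cx^{-\alpha}$.
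\item If $\bar\mu(x)\sim c/x$, then $\tl{\mu}(x)\sim t(c\log x)^{t-1}\bar\mu(x)$.
\item If $\bar\mu\in\cR_{-\alpha}$ and $m_1(\mu)<+\infty$, then $\tl{\mu}(x)\sim t\,m_1(\mu)^{\alpha(t-1)}\bar\mu(x)$.
\end{enumerate}
\end{thm}

Later work \cite{BKS25} concerns the moments of $\mu^{\boxtimes n}$ for large $n$ and the tails of free perpetuities. For fixed $t$, we know of no result beyond Theorem \ref{thm:KS}. That theorem covers only special tails at $\alpha=0$ and, if the mean is infinite, at $\alpha=1$. Its proof is Tauberian and needs regular variation.

All our results are expressed through the truncated mean
\[
M(x)=M_\mu(x)=\int\min\{s,x\}\,\mu(\dd s)=\int_0^x\bar\mu(s)\,\dd s.
\]
The first one replaces the four cases above by one formula, valid for every regularly varying tail, and adds the converse. Put $\kappa(\alpha)=\Gamma(1+\alpha)\Gamma(2-\alpha)$ and
\[
C_{\alpha,t}=\frac{d\,\kappa(\alpha)^d}{\kappa(\alpha_t)},\quad d=\frac{t}{\alpha+t(1-\alpha)}\quad\mbox{for }\alpha<1,\qquad C_{\alpha,t}=t\quad\mbox{for }\alpha\geq1.
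\]
This is a continuous function of $\alpha$, and $C_{0,t}=1$.

\begin{thm}\label{thm:RV}
Let $\mu\in\cM_+$, $t>1$ and $\alpha\geq0$. Then $\bar\mu\in\cR_{-\alpha}$ if and only if $\tl{\mu}\in\cR_{-\alpha_t}$. In this case
\[
\tl{\mu}\big(xM(x)^{t-1}\big)\sim C_{\alpha,t}\,\bar\mu(x).
\]
\end{thm}

The value $C_{\alpha,t}=t$ expresses a one big jump principle: one of the $t$ factors is large, and each of the others contributes its truncated mean. Our main result identifies all measures that obey this principle. Let $Q_\mu(p)=\inf\{x\geq0\colon\bar\mu(x)\leq p\}$ be the upper quantile function.

\begin{thm}\label{thm:main}
Let $\mu\in\cM_+$ have unbounded support and let $t>1$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $M$ is slowly varying;
\item for every $\lambda>1$ and all sufficiently large $x$,
\[
t\,\bar\mu(\lambda x)\leq\tl{\mu}\big(xM(x)^{t-1}\big)\leq t\,\bar\mu(x/\lambda);
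\]
\item $Q_{\mu^{\boxtimes t}}(tp)\sim Q_\mu(p)\,M\big(Q_\mu(p)\big)^{t-1}$ as $p\to0^+$.
\end{enumerate}
In particular, $Q_{\mu^{\boxtimes t}}(tp)\sim m_1(\mu)^{t-1}Q_\mu(p)$ for every $\mu$ with unbounded support and finite mean.
\end{thm}

Condition $(i)$ is the classical criterion for relative stability, that is, for the weak law of large numbers with an arbitrary normalization \cite[Section 8.8]{BGT89}. On both sides of this boundary, $xM(x)^{t-1}$ is the correct scale.

\begin{thm}\label{thm:bounds}
For $t>1$ there is $c_t>0$ such that for all $\mu\in\cM_+$, $x>0$ and $\eta\in(0,1)$,
\begin{align*}
\tl{\mu}\big(3000\,t\,xM(x)^{t-1}\big)&\leq t\,\bar\mu(x),\\
\tl{\mu}\big(c_t\,\eta^{t+1}xM(x)^{t-1}\big)&\geq(1-\eta)\,\bar\mu(x).
\end{align*}
\end{thm}

The range $[1,t]$ of factors on the right is optimal, see Remark \ref{rem:opt}. The dilation constants are not optimized. When $M$ is not regularly varying, we obtain only these bounds and no asymptotic equivalent.

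For light tails, the dilations in Theorem \ref{thm:main} $(ii)$ can be replaced by an explicit shift. A measure with unbounded support is called long-tailed if $\bar\mu(x+1)\sim\bar\mu(x)$.

\begin{thm}\label{thm:light}
Let $\mu\in\cM_+$ have unbounded support and satisfy $x^3\bar\mu(x)\to0$. Let $t>1$, $m=m_1(\mu)$ and $b=(t-1)\operatorname{Var}(\mu)/m$. For every $h>0$ and all sufficiently large $x$,
\[
t\,\bar\mu(x-b+h)\leq\tl{\mu}(m^{t-1}x)\leq t\,\bar\mu(x-b-h).
\]
Consequently, $\tl{\mu}(m^{t-1}x)\sim t\,\bar\mu(x)$ if and only if $\mu$ is long-tailed.
\end{thm}

\begin{example}
None of the following is covered by Theorem \ref{thm:KS}.
\begin{enumerate}[(a)]
\item If $\bar\mu(x)\sim x^{-1}(\log x)^\beta$ with $\beta>-1$, $\beta\neq0$, then
\[
\tl{\mu}(x)\sim t(\beta+1)^{1-t}x^{-1}(\log x)^{t(\beta+1)-1}.
\]
\item If $\bar\mu(x)\sim\exp(-(\log x)^\beta)$ with $0<\beta<1/2$, then $\tl{\mu}(x)\sim\bar\mu(x^{1/t})$.
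\item For the St.~Petersburg law $\sum_{k\geq1}2^{-k}\delta_{2^k}$ we have $Q_{\mu^{\boxtimes t}}(tp)\sim2^kk^{t-1}$, where $2^{-k}\leq p<2^{1-k}$.
\item For lognormal laws, $\tl{\mu}(m^{t-1}x)\sim t\bar\mu(x)$. For the standard exponential law, $\tl{\mu}(x)\sim te^{t-1}e^{-x}$.
\end{enumerate}
\end{example}

The case $\alpha<1$ of Theorem \ref{thm:RV} follows the Tauberian method of \cite[Section 4]{KS22}. The remaining results rest on two other tools. The first is a comparison principle for tails. For integer powers, such inequalities come from operator estimates and go back to \cite{BV93}; their combination with truncation is used for $\boxplus$ in \cite{Ki26}. We give an analytic proof that covers all real powers. The second tool computes the mass to the right of a gap in the support. It is a counterpart, for measures, of exact separation of eigenvalues \cite{BS99} and of the location of outliers by subordination \cite{BBCF17}. We use truncation to open a gap in $\mu$, and the comparison principle to undo the truncation.

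Section \ref{sec:prelim} collects the background. The two tools are developed in Sections \ref{sec:comp} and \ref{sec:gap}, and Section \ref{sec:proofs} contains the proofs of the theorems above. In Section \ref{sec:ID} we disprove a conjecture from \cite{KS22}. Section \ref{sec:misc} deals with products of different measures and the free Breiman lemma.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transforms}
Let $\Omega=\C\setminus(-\infty,0]$ and let $\C^+$ be the upper half-plane. For $\mu\in\cM_+$ put
\[
U_\mu(z)=\int\frac{s}{s+z}\,\mu(\dd s),\qquad \phi_\mu(z)=\frac{zU_\mu(z)}{1-U_\mu(z)}.
\]
We use these formulas on $\Omega$, and also at negative $z$ with $-z$ outside the support of $\mu$. The function $U_\mu$ has negative derivative on $(0,+\infty)$ and maps this half-line onto $(0,\bar\mu(0))$. Let $R_\mu$ be its inverse. The $S$-transform is given by $S_\mu(-u)=(1-u)/(uR_\mu(u))$. Near $0^-$ we have $S_{\mu\boxtimes\nu}=S_\mu S_\nu$ and $S_{\mu^{\boxtimes t}}=S_\mu^t$ \cite{BV93,BB05}.

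It costs little to work with general products
\begin{equation}\label{eq:rho}
\rho=\mu_1^{\boxtimes t_1}\boxtimes\cdots\boxtimes\mu_n^{\boxtimes t_n},\qquad\mu_j\in\cM_+,\quad t_j\geq1,\quad T=\sum_jt_j.
\end{equation}
The exponents are fixed throughout, and we call $\rho$ the product of the $\mu_j$. The next statement is the subordination theorem of \cite{Bi98} for two factors, composed with that of \cite[Theorem 2.6]{BB05} for powers, and written in the variable $-1/z$.

\begin{proposition}\label{prop:sub}
There are analytic maps $\omega_j\colon\Omega\to\Omega$ that map each of $\C^+$ and $(0,+\infty)$ into itself and satisfy $U_\rho=U_{\mu_j}\circ\omega_j$.
\end{proposition}

For $z>0$ and $u=U_\rho(z)$ we thus have $\omega_j(z)=R_{\mu_j}(u)$. Multiplicativity of the $S$-transform gives
\begin{equation}\label{eq:R}
R_\rho(u)=\Big(\frac{u}{1-u}\Big)^{T-1}\prod_jR_{\mu_j}(u)^{t_j}
\end{equation}
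for small $u$, and by analyticity for all $u\in(0,\bar\rho(0))$. Letting $u\to\bar\rho(0)$ shows that $\bar\rho(0)=\min_j\bar\mu_j(0)$. Since $uR_\mu(u)\to m_1(\mu)$ as $u\to0^+$, we also get $m_1(\rho)=\prod_jm_1(\mu_j)^{t_j}$. Finally, dilating each $\mu_j$ by $c_j$ dilates $\rho$ by $\prod_jc_j^{t_j}$.

\subsection{Regular variation and Tauberian theorems}
Define
\[
\eps_\mu(x)=\frac{1}{xM_\mu(x)}\int\min\{s,x\}^2\,\mu(\dd s).
\]

\begin{lemma}\label{lem:slow}
$M_\mu\in\cR_0$ if and only if $x\bar\mu(x)=o(M_\mu(x))$. In this case $\eps_\mu(x)\to0$.
\end{lemma}
\begin{proof}
The equivalence follows from $M(2x)-M(x)\leq x\bar\mu(x)\leq2(M(x)-M(x/2))$. The integral in $\eps_\mu(x)$ equals $2\int_0^xs\bar\mu(s)\,\dd s$, which is then $o(xM(x))$.
\end{proof}

The next lemma is standard, compare \cite[Section 4]{KS22}.

\begin{lemma}\label{lem:taub}
For $\alpha\in[0,1]$ the following conditions are equivalent:
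\begin{enumerate}[(a)]
\item $M_\mu\in\cR_{1-\alpha}$;
\item $U_\mu\in\cR_{-\alpha}$;
\item $R_\mu(u)/R_\mu(\lambda u)\to\lambda^{1/\alpha}$ as $u\to0^+$ for all $\lambda>1$, where $\lambda^{1/0}=+\infty$.
\end{enumerate}
They imply $xU_\mu(x)\sim\kappa(\alpha)M_\mu(x)$. For $\alpha<1$ they are equivalent to $\bar\mu\in\cR_{-\alpha}$, and then $x\bar\mu(x)\sim(1-\alpha)M_\mu(x)$. If $\bar\mu\in\cR_{-\beta}$ with $\beta\geq1$, they hold with $\alpha=1$.
\end{lemma}
\begin{proof}
We have $U_\mu(x)=x\int_0^\infty(x+s)^{-2}\,\dd M_\mu(s)$. So the equivalence of (a) and (b), with the constant $\kappa(\alpha)$, is Karamata's theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT89}. The equivalence of (b) and (c) is inversion of a continuous monotone function \cite[Theorems 1.5.12 and 2.4.7]{BGT89}. The rest follows from Karamata's integral theorem and the monotone density theorem \cite[Sections 1.5.6 and 1.7.3]{BGT89}.
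\end{proof}

\section{Logarithmic potential and comparison of tails}\label{sec:comp}

For $\mu\in\cM_+$ with finite mean and $z\in\Omega$ let
\[
\Lambda_\mu(z)=\int\log\Big(1+\frac sz\Big)\mu(\dd s)=\int_0^\infty\frac{\bar\mu(s)}{s+z}\,\dd s.
\]
Then $z\Lambda_\mu'(z)=-U_\mu(z)$. On $\C^+$, the function
\[
P_\mu(z)=-\frac1\pi\im\Lambda_\mu(z)=\frac1\pi\int_0^\infty\bar\mu(s)\frac{\im z}{|s+z|^2}\,\dd s
\]
is a Poisson integral of the tail. Hence, for $y>0$,
\begin{equation}\label{eq:poisson}
\bar\mu(y)\leq\liminf_{\C^+\ni z\to-y}P_\mu(z)\leq\limsup_{\C^+\ni z\to-y}P_\mu(z)\leq\bar\mu(y^-).
\end{equation}
We start from the following integrated form of \eqref{eq:R}. See \cite{AJ23} for related formulas for potentials of free convolutions.

\begin{lemma}\label{lem:pot}
Assume that all $\mu_j$ have finite mean. If $z>0$, $u=U_\rho(z)$ and $w_j=R_{\mu_j}(u)$, then
\begin{equation}\label{eq:pot}
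\Lambda_\rho(z)=\sum_jt_j\Lambda_{\mu_j}(w_j)+(T-1)\log(1-u).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:R},
\begin{equation}\label{eq:dlog}
\dd\log z=\sum_jt_j\,\dd\log w_j+(T-1)\frac{\dd u}{u(1-u)}.
\end{equation}
Multiplying by $-u$ shows that the two sides of \eqref{eq:pot} have the same derivative. Both vanish at $z=+\infty$.
\end{proof}

\begin{thm}[Comparison principle]\label{thm:comp}
Let $\rho$ and $\rho'$ be the products of $\mu_j\in\cM_+$ and of $\nu_j\in\cM_+$, respectively. If $p_j\geq0$ and $\bar\mu_j\leq\bar\nu_j+p_j$ on $[0,+\infty)$ for all $j$, then
\[
\bar\rho\leq\overline{\rho'}+\sum_jt_jp_j\qquad\mbox{on }[0,+\infty).
\]
\end{thm}
\begin{proof}
Push all factors forward by $s\mapsto\min\{s,N\}$. This preserves the hypothesis. As $N\to+\infty$, the functions $U$ of the factors converge pointwise, and so do their inverses. By \eqref{eq:R} the same holds for the products, which therefore converge weakly. Since tails are right-continuous, it suffices to treat compactly supported factors.

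For $\lambda\in[0,1]$ let $\rho_\lambda$ be the product of the measures $\mu_{j,\lambda}=\lambda\mu_j+(1-\lambda)\nu_j$, with subordination functions $\omega_{j,\lambda}$. Fix $z>0$. By the implicit function theorem, $R_{\mu_{j,\lambda}}(u)$ is $C^1$ in $(\lambda,u)$. By \eqref{eq:R}, so is $R_{\rho_\lambda}(u)$, and its $u$-derivative is negative. Hence $u=U_{\rho_\lambda}(z)$ and $w_j=\omega_{j,\lambda}(z)$ are $C^1$ functions of $\lambda$. Differentiating \eqref{eq:pot} gives
\[
\partial_\lambda\Lambda_{\rho_\lambda}(z)=\sum_jt_j(\Lambda_{\mu_j}-\Lambda_{\nu_j})(w_j)-u\sum_jt_j\,\partial_\lambda\log w_j-(T-1)\frac{\partial_\lambda u}{1-u}.
\]
The last two terms cancel, because \eqref{eq:dlog} holds here with $\dd\log z=0$. Thus
\begin{equation}\label{eq:interp}
\Lambda_\rho(z)-\Lambda_{\rho'}(z)=\sum_jt_j\int_0^1(\Lambda_{\mu_j}-\Lambda_{\nu_j})\big(\omega_{j,\lambda}(z)\big)\,\dd\lambda,\qquad z>0.
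\end{equation}

The points $\omega_{j,\lambda}(1)$ lie in a compact subset of $\Omega$. By the Schwarz--Pick lemma, the maps $\omega_{j,\lambda}$ send each compact subset of $\Omega$ into a compact subset independent of $\lambda$. By Vitali's theorem they are jointly continuous in $(\lambda,z)$. So the right-hand side of \eqref{eq:interp} is analytic in $\Omega$, and \eqref{eq:interp} holds there.

For $z\in\C^+$ we have $\omega_{j,\lambda}(z)\in\C^+$, and $P_{\mu_j}-P_{\nu_j}\leq p_j$ on $\C^+$. Taking imaginary parts in \eqref{eq:interp} gives $P_\rho-P_{\rho'}\leq\sum_jt_jp_j$. By \eqref{eq:poisson}, the assertion holds at common continuity points of the two tails, and hence everywhere.
\end{proof}

With $p_j=0$, the theorem says that products preserve the stochastic order.

\section{Gaps in the support and the tail at $+\infty$}\label{sec:gap}

We now continue \eqref{eq:pot} along half-circles, or curves close to them, from the positive to the negative half-line.

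\begin{lemma}\label{lem:path}
Let $\rho$ be the product of measures $\nu_j\in\cM_+$ with finite means. Let $\xi,\zeta_1,\ldots,\zeta_n$ be analytic in a neighborhood of the segment $[0,i\pi]$, and put $\zeta_0=\sum_{j\geq1}t_j\zeta_j-(T-1)\xi$. Assume that
\begin{enumerate}[(a)]
\item for real $\tau$ near $0$ these functions are real, and $\phi_{\nu_j}(e^{\zeta_j(\tau)})=e^{\zeta_j(\tau)-\xi(\tau)}$ for $j\geq1$;
\item for $j=0,\ldots,n$, the function $\theta\mapsto\im\zeta_j(i\theta)$ increases strictly from $0$ to $\pi$ on $[0,\pi]$;
\item $\re\xi>0$ on $[0,i\pi]$;
\item for $j\geq1$, the point $w_j=-e^{\zeta_j(i\pi)}$ is not an atom of $\nu_j$.
\end{enumerate}
Then $y=-e^{\zeta_0(i\pi)}$ satisfies $\bar\rho(y)\leq\sum_jt_j\bar\nu_j(w_j)\leq\bar\rho(y^-)$.
\end{lemma}
\begin{proof}
For real $\tau$ near $0$, condition (a) says that $U_{\nu_j}(e^{\zeta_j})=u$ for all $j$, where $u/(1-u)=e^{-\xi}$. By \eqref{eq:R}, $R_\rho(u)=e^{\zeta_0}$. Hence Lemma \ref{lem:pot} gives
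\[
\Lambda_\rho(e^{\zeta_0})=\sum_jt_j\Lambda_{\nu_j}(e^{\zeta_j})-(T-1)\log(1+e^{-\xi}).
\]
By (b) and (c), both sides are analytic near $[0,i\pi)$, so the identity holds on that segment. Let $\tau=i\theta$ with $\theta\uparrow\pi$. If $T>1$, then (b) forces $\im\xi(i\pi)=\pi$, so the last term has a real limit. By (b), (d) and \eqref{eq:poisson}, we get $P_\rho(e^{\zeta_0})\to\sum_jt_j\bar\nu_j(w_j)$. Since $e^{\zeta_0}\to-y$ within $\C^+$, another application of \eqref{eq:poisson} ends the proof.
\end{proof}

From now on, $c_0=1/(1000\,T)$.

\begin{proposition}\label{prop:gap}
Let $0<\delta\leq1$ and $v>0$. Let $\rho$ be the product of measures $\nu_j\in\cM_+$ such that
\[
\nu_j\big((e^{-\delta},e^\delta)\big)=0,\qquad|m_1(\nu_j)-v|\leq c_0\delta v,\qquad m_2(\nu_j)\leq c_0\delta^2v.
\]
Then $\bar\rho(e^\delta v^{T-1})\leq\sum_jt_j\bar\nu_j(1)\leq\bar\rho(e^{-\delta}v^{T-1})$.
\end{proposition}
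\begin{proof}
From $m_1^2\leq m_2$ we get $v\leq2c_0\delta<1$. Let $z=e^\zeta$ with $|\re\zeta|\leq\delta/2$. On the support of $\nu_j$ we have $|s+z|\geq\delta/6$. Since
\begin{equation}\label{eq:zU}
zU_{\nu_j}(z)=m_1(\nu_j)-\int\frac{s^2}{s+z}\,\nu_j(\dd s),
\end{equation}
it follows that $|zU_{\nu_j}(z)/v-1|\leq7c_0\delta$ and $|U_{\nu_j}(z)|\leq2v\leq4c_0\delta$. Therefore the principal logarithm $H_j(\zeta)=\log(\phi_{\nu_j}(e^\zeta)/v)$ is analytic in this strip and satisfies
\[
|H_j|\leq22c_0\delta\leq\frac{\delta}{40T}.
\]
It is real on the lines $\im\zeta=0$ and $\im\zeta=\pi$. By Cauchy's estimate, $|H_j'|\leq1/(10T)$ for $|\re\zeta|\leq\delta/4$.

For $|\re\tau|<\delta/8$, the map $\zeta\mapsto\tau+H_j(\zeta)$ is thus a contraction of the strip $|\re\zeta|\leq\delta/4$. Its fixed point $\zeta_j(\tau)$ is analytic in $\tau$, with $|\zeta_j'-1|\leq1/(9T)$. If $\im\tau\in\{0,\pi\}$, the contraction preserves the horizontal segment through $\tau$, so $\im\zeta_j(\tau)=\im\tau$.

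Put $\xi(\tau)=\tau-\log v$. Conditions (a) and (c) of Lemma \ref{lem:path} hold, and
\[
\zeta_0=\tau+(T-1)\log v+\sum_jt_j(\zeta_j-\tau).
\]
Hence $|\zeta_0'-1|\leq1/9$. As $\frac{\dd}{\dd\theta}\im\zeta_j(i\theta)=\re\zeta_j'(i\theta)>0$ for all $j\geq0$, condition (b) holds. Each $w_j$ lies in $(e^{-\delta},e^\delta)$, which gives (d) and $\bar\nu_j(w_j)=\bar\nu_j(1)$. Finally, $|\log(y/v^{T-1})|\leq\sum_jt_j\sup|H_j|<\delta$, and Lemma \ref{lem:path} yields the result.
\end{proof}

The comparison principle removes the need for a gap. The following non-asymptotic estimate is our main technical result.

\begin{thm}\label{thm:tech}
Let $\rho$ be as in \eqref{eq:rho}. Suppose that $x_j>0$ are such that $u=M_{\mu_j}(x_j)/x_j$ does not depend on $j$. Put
\[
y=u^{T-1}\prod_jx_j^{t_j},\qquad\eps=\max_j\eps_{\mu_j}(x_j),\qquad\delta=\sqrt{21\eps/c_0}.
\]
If $\delta\leq1$, then
\[
\bar\rho(e^{2T\delta}y)\leq\sum_jt_j\bar\mu_j(x_j)\leq\bar\rho(e^{-2T\delta}y).
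\]
\end{thm}
\begin{proof}
After dilations we may take $x_j=1$, so that $y=u^{T-1}$. Let $X_j$ be a classical random variable with law $\mu_j$, and put $Y_j=\min\{X_j,1\}$, $p_j=\bar\mu_j(1)$ and $v=e^{-\delta}u$. Then $\E Y_j=u$ and $p_j\leq\E Y_j^2\leq\eps u$.

The laws of $e^{-\delta}Y_j$ satisfy the assumptions of Proposition \ref{prop:gap} and have no mass above $1$. So their product has no mass above $e^\delta v^{T-1}$, and the product of the laws of $Y_j$ has no mass above $e^{2\delta}y$. The tails of $X_j$ and $Y_j$ differ by at most $p_j$. Theorem \ref{thm:comp} now gives the first inequality.

For the second, let $Z_j=e^{-\delta}X_j$ on $\{X_j\leq1\}$ and $Z_j=e^\delta$ on $\{X_j>1\}$. Then
\begin{gather*}
0\leq\E Z_j-v=(e^\delta-e^{-\delta})p_j\leq9\delta\eps v\leq c_0\delta v,\\
\E Z_j^2\leq e^{2\delta}\eps u\leq21\eps v=c_0\delta^2v.
\end{gather*}
By Proposition \ref{prop:gap}, the product of the laws of $Z_j$ has mass at least $\sum_jt_jp_j$ above $e^{-\delta}v^{T-1}=e^{-T\delta}y$. Since $Z_j\leq e^\delta X_j$, Theorem \ref{thm:comp} completes the proof.
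\end{proof}

\section{Proofs of Theorems \ref{thm:RV}--\ref{thm:light}}\label{sec:proofs}

In this section $n=1$, $T=t$ and $g(x)=xM(x)^{t-1}$. This is the point $y$ of Theorem \ref{thm:tech}. Since $M$ is nondecreasing and concave with $M(0)=0$,
\begin{equation}\label{eq:g}
\lambda g(x)\leq g(\lambda x)\leq\lambda^tg(x),\qquad\lambda\geq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
We may take $x=1$. Let $X$ have law $\mu$, and put $Y=\min\{X,1\}$, $u=\E Y$ and $p=\bar\mu(1)$. Then $g(1)=u^{t-1}$ and $\E Y^2\leq u$.

Proposition \ref{prop:gap} applies to the law of $c_0Y$ with $\delta=1$ and $v=c_0u$. It shows that the $t$th power of the law of $Y$ has no mass above $ec_0^{-1}u^{t-1}\leq3000\,t\,u^{t-1}$. The upper bound follows from Theorem \ref{thm:comp}.

For the lower bound put $a=c_0/9$. Suppose first that $p\leq a^2u$. Let $Z=aX$ on $\{X\leq1\}$ and $Z=e$ on $\{X>1\}$. With $v=au$ we have $|\E Z-v|\leq ep\leq c_0v$ and $\E Z^2\leq(1+e^2)a^2u\leq c_0v$. Since $Z\leq eX$, Proposition \ref{prop:gap} with $\delta=1$ and Theorem \ref{thm:comp} give
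\[
\tl{\mu}\big(e^{-1-t}a^{t-1}u^{t-1}\big)\geq tp.
\]

Now suppose that $p>a^2u$. Let $\nu=(1-p)\delta_0+p\delta_1$, so that $\bar\nu\leq\bar\mu$ and $R_\nu(r)=(p-r)/r$. For $r=(1-\eta/2)p$, formula \eqref{eq:R} gives
\[
z:=R_{\nu^{\boxtimes t}}(r)\geq(p-r)^t/r\geq(\eta/2)^tp^{t-1}.
\]
We have $s/(s+z)\leq\eta/2$ for $s\leq\eta z/2$, and $\tl{\nu}(0)=p$. Hence
\[
r=U_{\nu^{\boxtimes t}}(z)\leq\tl{\nu}(\eta z/2)+\eta p/2.
\]
By Theorem \ref{thm:comp}, $\tl{\mu}\big((\eta/2)^{t+1}a^{2(t-1)}u^{t-1}\big)\geq(1-\eta)p$. Both cases are covered by $c_t=e^{-1-t}a^{2(t-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $Q=Q_\mu$ and $Q_t=Q_{\mu^{\boxtimes t}}$. Recall that $Q(p)\leq x$ if and only if $\bar\mu(x)\leq p$.

$(i)\Rightarrow(ii)$. By Lemma \ref{lem:slow} and Theorem \ref{thm:tech},
\[
\tl{\mu}\big(e^{o(1)}g(x)\big)\leq t\bar\mu(x)\leq\tl{\mu}\big(e^{-o(1)}g(x)\big).
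\]
Apply the first inequality at $x/\lambda$ and the second at $\lambda x$, and use \eqref{eq:g}.

$(ii)\Rightarrow(iii)$. Let $x=Q(p)$, which tends to $+\infty$ as $p\to0^+$. For small $p$,
\[
\tl{\mu}\big(g(\lambda x)\big)\leq t\bar\mu(x)\leq tp<t\bar\mu(x/\lambda)\leq\tl{\mu}\big(g(x/\lambda^2)\big).
\]
By \eqref{eq:g}, $\lambda^{-2t}g(x)\leq Q_t(tp)\leq\lambda^tg(x)$. Now let $\lambda\downarrow1$.

$(iii)\Rightarrow(i)$. We may assume $m_1(\mu)=+\infty$, since otherwise $(i)$ is clear. For small $p$ put
\[
\ell(p)=\int_p^1Q(r)\,\dd r,\qquad\beta(p)=\frac{pQ(p)}{\ell(p)}.
\]
Then $\ell(p)\to+\infty$ as $p\to0^+$, and $M(Q(p))=\ell(p)(1+\beta(p))$.

\textsc{Claim 1.} $\int_{tp}^1Q_t(r)\,\dd r\leq\ell(p)^t$.

Let $\nu$ be the law of $Q(W)\mathbf{1}_{\{W>p\}}$, where $W$ is uniform on $(0,1)$. Then $m_1(\nu)=\ell(p)$ and $\bar\mu\leq\bar\nu+p$. By Theorem \ref{thm:comp}, $Q_t(tp+r)\leq Q_{\nu^{\boxtimes t}}(r)$. Integrate in $r$ and use $m_1(\nu^{\boxtimes t})=\ell(p)^t$.

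\textsc{Claim 2.} $\beta(p)\to0$ as $p\to0^+$.

Put $k=tQ\ell^{t-1}$, so that $k=-(\ell^t)'$ almost everywhere, and put $f(s)=(1+s)^{t-1}-1$. Condition $(iii)$ reads $tQ_t(tr)\sim k(r)\big(1+f(\beta(r))\big)$. Given $\eta>0$, Claim 1 therefore provides $p_0$ such that
\[
\int_p^{p_0}k\,\big(1+f(\beta)\big)\,\dd r\leq(1+\eta)\ell(p)^t,\qquad p<p_0.
\]
Subtracting $\int_p^{p_0}k\,\dd r=\ell(p)^t-\ell(p_0)^t$, we obtain
\begin{equation}\label{eq:defect}
\int_p^{p_0}k\,f(\beta)\,\dd r\leq\eta\,\ell(p)^t+\ell(p_0)^t.
\end{equation}
Suppose that $\beta(p)\geq a$ for some $a\in(0,1]$ and arbitrarily small $p$. For such $p$ we have $\ell(p/2)\geq(1+a/2)\ell(p)$, so there is $p'\in[p/2,p)$ with $\ell(p')=(1+a/2)\ell(p)$. On $[p',p]$ we have $\beta\geq(p/2)Q(p)/\ell(p')\geq a/3$. Thus
\[
\int_{p'}^pk\,f(\beta)\,\dd r\geq f(a/3)\big(1-(1+a/2)^{-t}\big)\,\ell(p')^t.
\]
For small $\eta$ this contradicts \eqref{eq:defect} at $p'$, because $\ell(p')\to+\infty$.

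To conclude, let $x$ be large and $p=\bar\mu(x)>0$. We have $Q>x$ on $(0,p)$ and $Q\leq x$ on $[p,1)$. In particular $\ell(p)\leq M(x)$, and so
\[
\frac{x\bar\mu(x)}{M(x)}\leq\limsup_{r\uparrow p}\beta(r).
\]
By Claim 2 the right-hand side tends to $0$ as $x\to+\infty$. Lemma \ref{lem:slow} gives $(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RV}]
For $\alpha\in[0,1]$ we have $1/\alpha_t-1=t(1/\alpha-1)$. So \eqref{eq:R} and Lemma \ref{lem:taub} (c) show that
\begin{equation}\label{eq:Miff}
M_\mu\in\cR_{1-\alpha}\quad\mbox{if and only if}\quad M_{\mu^{\boxtimes t}}\in\cR_{1-\alpha_t}.
\end{equation}

Let $\alpha<1$. By Lemma \ref{lem:taub}, \eqref{eq:Miff} is the required equivalence. Formula \eqref{eq:R} can be written as
\[
U_{\mu^{\boxtimes t}}\big(x\phi_\mu(x)^{t-1}\big)=U_\mu(x),
\]
and $\phi_\mu\sim\kappa(\alpha)M$. Applying Lemma \ref{lem:taub} to both sides, we get
\[
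\frac{\kappa(\alpha_t)}{1-\alpha_t}\,\kappa(\alpha)^{-(t-1)\alpha_t}\,\tl{\mu}\big(g(x)\big)\sim\frac{\kappa(\alpha)}{1-\alpha}\,\bar\mu(x).
\]
This is the assertion, since $(1-\alpha_t)/(1-\alpha)=1+(t-1)\alpha_t=d$.

Let $\alpha\geq1$, and assume that one of $\bar\mu$, $\tl{\mu}$ belongs to $\cR_{-\alpha}$. By Lemma \ref{lem:taub} and \eqref{eq:Miff}, $M\in\cR_0$. Hence $g$ and its inverse belong to $\cR_1$. The support of $\mu$ is unbounded, since otherwise that of $\mu^{\boxtimes t}$ would be bounded as well, by Theorem \ref{thm:bounds}. By Theorem \ref{thm:main} $(ii)$, each of the functions $t\bar\mu$ and $\tl{\mu}\circ g$ at a large point $x$ lies between the values of the other at $\lambda x$ and $x/\lambda$. One of them is in $\cR_{-\alpha}$. Letting $\lambda\downarrow1$ shows that they are asymptotically equivalent, so both tails are in $\cR_{-\alpha}$.
\end{proof}

\begin{remark}\label{rem:opt}
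If $\bar\mu\in\cR_0$, then $\tl{\mu}(cg(x))\sim\bar\mu(x)$ for every $c>0$. Hence no factor larger than $1$ is possible in the lower bound of Theorem \ref{thm:bounds}. Next, let $\mu$ be proportional to $\sum_{k\geq1}(k!)^{-2}\delta_{k!}$ and let $C\geq1$. For $x=k!$ with $k$ large, Theorem \ref{thm:main} and \eqref{eq:g} give $\tl{\mu}(Cg(x))\geq t\bar\mu(2Cx)=t\bar\mu(x)$. Hence no factor smaller than $t$ is possible in the upper bound.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:light}]
Fix $h>0$ and let $r\to+\infty$. Let $X$ have law $\mu$. Denote by $\nu_+$ the law of $\min\{X,r-h\}$. Denote by $\nu_-$ the law of the variable equal to $\min\{X,r-h\}$ on $\{X\leq r+h\}$ and to $r+h$ elsewhere. Then
\begin{equation}\label{eq:nupm}
\bar\nu_-\leq\bar\mu\leq\bar\nu_++\bar\mu(r-h),\qquad\bar\nu_+(r)=0,\qquad\bar\nu_-(r)=\bar\mu(r+h).
\end{equation}
Let $\nu$ be either of these measures. It agrees with $\mu$ on $[0,r/2]$. Its remaining mass is $o(r^{-3})$ and lies in $[0,r+h]$, at distance at least $h$ from $r$. Also $m_1(\nu)=m+o(r^{-2})$.

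Put $F(z)=zU_\nu(z)$. Uniformly on $|z|=r$, formula \eqref{eq:zU} gives
\begin{align*}
\Big|F(z)-m+\frac{m_2(\mu)}{z}\Big|&\leq\frac{2}{r^2}\int_{[0,r/2]}s^3\mu(\dd s)+\frac{(r+h)^2}{h}\bar\mu(r/2)+o(r^{-1})=o(r^{-1}),\\
|zF'(z)|&\leq\frac{4m_2(\mu)}{r}+\frac{r(r+h)^2}{h^2}\bar\mu(r/2)=o(1).
\end{align*}
Since $\phi_\nu=F/(1-F/z)$, it follows that
\[
\phi_\nu(z)=m-\frac{\operatorname{Var}(\mu)}{z}+o(r^{-1}),\qquad z\phi_\nu'(z)=o(1).
\]
Let $H(\tau)=\log\phi_\nu(re^\tau)$, $\zeta_1=\log r+\tau$ and $\xi=\zeta_1-H$. Then $\zeta_0=\zeta_1+(t-1)H$. The function $H$ is real near $0$ on the real axis and at $i\pi$. On $[0,i\pi]$ it is bounded, and $H'=o(1)$. Thus Lemma \ref{lem:path} applies for large $r$, with $w_1=r$ and
\[
y_\pm=r\,\phi_{\nu_\pm}(-r)^{t-1}=m^{t-1}\big(r+b+o(1)\big).
\]
Together with \eqref{eq:nupm} and Theorem \ref{thm:comp}, it yields
\[
\tl{\mu}(y_+)\leq t\bar\mu(r-h),\qquad\mu^{\boxtimes t}\big([y_-,+\infty)\big)\geq t\bar\mu(r+h).
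\]
Take $r=x-b-h$ in the first inequality and $r=x-b+h$ in the second. This proves the bounds with $2h$ in place of $h$.

If $\mu$ is long-tailed, the bounds give $\tl{\mu}(m^{t-1}x)\sim t\bar\mu(x)$. Conversely, this equivalence and the lower bound with $h=b/2>0$ give $\bar\mu(x-b/2)\sim\bar\mu(x)$, so $\mu$ is long-tailed.
\end{proof}

\section{$\boxtimes$-infinitely divisible laws}\label{sec:ID}

By \cite[Theorem 6.13]{BV93}, every finite measure $\sigma$ on $(0,1)$ is the L\'evy measure of a $\boxtimes$-infinitely divisible law $\mu_\sigma$. In our notation this law is defined by
\[
\log\big(qR_{\mu_\sigma}(u)\big)=G(q):=\int\Big(\frac{1+s^2}{q+s}-s\Big)\sigma(\dd s),\qquad q=\frac{u}{1-u}.
\]
It is shown in \cite[Section 6]{KS22} that $\bar\mu_\sigma$ is regularly varying if $\sigma([0,s))$ is regularly varying at $0^+$, provided that at index $1$ the ratio $\sigma([0,s))/s$ has a limit in $[0,+\infty]$. It is conjectured there that the proviso can be dropped and that the converse holds.

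\begin{proposition}
Both parts of this conjecture are false.
\end{proposition}
\begin{proof}
For $\lambda>1$,
\[
J_\lambda(q):=G(q)-G(\lambda q)=\int\frac{(\lambda-1)q(1+s^2)}{(q+s)(\lambda q+s)}\,\sigma(\dd s).
\]
As $G$ is monotone and $q\sim u$, condition (c) of Lemma \ref{lem:taub} is equivalent to $J_\lambda(q)\to(1/\alpha-1)\log\lambda$ as $q\to0^+$, for all $\lambda>1$.

Let $\sigma$ have density $L(1/s)$ on $(0,1/e)$, where $L(x)=2+\sin\log\log x$. Then $L\in\cR_0$ and $\sigma([0,s))\sim sL(1/s)$. Substituting $s=qw$ and using dominated convergence, we get $J_2(q)=L(1/q)\log2+o(1)$. This has no limit, so $\bar\mu_\sigma$ is not regularly varying.

Next let $\sigma=\sum_{k\geq1}2^{-k/2}\delta_{2^{-k}}$. The function $\sigma([0,s))$ jumps by the factor $\sqrt2$ at each atom, so it is not regularly varying. However,
\[
J_\lambda(q)\geq\frac{\lambda-1}{2(\lambda+1)}\,\frac{\sigma([0,q])}{q}\to+\infty,
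\]
and therefore $\bar\mu_\sigma\in\cR_0$.
\end{proof}

\section{Miscellaneous remarks}\label{sec:misc}

\subsection{Products of different measures}
Let $\rho$ be as in \eqref{eq:rho}. For small $u>0$, the equation $M_{\mu_j}(x)=ux$ has a unique solution $x_j(u)>0$. Put $y(u)=u^{T-1}\prod_jx_j(u)^{t_j}$. These functions are continuous and increase to $+\infty$ as $u\downarrow0$.

\begin{Corollary}\label{cor:prod}\
\begin{enumerate}[(i)]
\item If all $M_{\mu_j}$ are slowly varying, then for every $\lambda>1$ and all sufficiently small $u$,
\[
\sum_jt_j\bar\mu_j\big(\lambda x_j(u)\big)\leq\bar\rho\big(y(u)\big)\leq\sum_jt_j\bar\mu_j\big(x_j(u)/\lambda\big).
\]
\item Let $\bar\mu_j\in\cR_{-\beta_j}$ for all $j$. If $\beta=\min_j\beta_j\geq1$, then $\bar\rho\in\cR_{-\beta}$ and
\[
\bar\rho\big(y(u)\big)\sim\sum_jt_j\bar\mu_j\big(x_j(u)\big).
\]
Otherwise $\bar\rho\in\cR_{-\alpha}$, where $1/\alpha-1=\sum_jt_j\max\{1/\beta_j-1,0\}$.
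\end{enumerate}
\end{Corollary}
\begin{proof}
In $(i)$, the functions $x_j$ and $y$ are regularly varying at $0^+$ with index $-1$. Apply Theorem \ref{thm:tech} at $u/\sqrt\lambda$ and at $u\sqrt\lambda$; by Lemma \ref{lem:slow}, $\delta\to0$. The first case of $(ii)$ follows on letting $\lambda\downarrow1$. The second follows from \eqref{eq:R} and Lemma \ref{lem:taub}.
\end{proof}

\subsection{Free Breiman's lemma}
In \cite[Lemma 7.2]{KS22} it is proved that $\overline{\mu\boxtimes\nu}\sim m_1(\nu)^\alpha\bar\mu$ if $\bar\mu\in\cR_{-\alpha}$ and $m_{\lfloor\alpha+1\rfloor}(\nu)<+\infty$. For measures with finite means we obtain a necessary and sufficient condition.

\begin{Corollary}
Let $\mu,\nu\in\cM_+$ have finite means $a$ and $b$, respectively. For every $\lambda>1$ and all sufficiently large $y$,
\[
\bar\mu\Big(\frac{\lambda y}{b}\Big)+\bar\nu\Big(\frac{\lambda y}{a}\Big)\leq\overline{\mu\boxtimes\nu}(y)\leq\bar\mu\Big(\frac{y}{\lambda b}\Big)+\bar\nu\Big(\frac{y}{\lambda a}\Big).
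\]
If moreover $\bar\mu\in\cR_{-\alpha}$, then $\overline{\mu\boxtimes\nu}\sim b^\alpha\bar\mu$ if and only if $\bar\nu=o(\bar\mu)$.
\end{Corollary}
\begin{proof}
In Corollary \ref{cor:prod} $(i)$ we have $x_1(u)\sim a/u$, $x_2(u)\sim b/u$ and $y(u)\sim ab/u$. This gives the bounds, and they show that $\bar\nu=o(\bar\mu)$ is sufficient. Conversely, if $\overline{\mu\boxtimes\nu}\sim b^\alpha\bar\mu$, then the lower bound yields
\[
\limsup_{x\to+\infty}\frac{\bar\nu(x)}{\bar\mu(x)}\leq(b/a)^\alpha(\lambda^\alpha-1)
\]
for every $\lambda>1$. Let $\lambda\downarrow1$.
\end{proof}

\end{document}
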